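\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\len}{\mathcal L}

\begin{document}

\title{Lipschitz-Volume rigidity by dimension reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.~Li's Lipschitz-Volume rigidity theorem for Alexandrov spaces, including its description of the gluing. The theorem says that a volume preserving 1-Lipschitz map preserves the length of every path, is an intrinsic isometry on the interior and, if onto, presents the target as a gluing along boundaries. We show by induction on the Euclidean factor of the tangent cone that such a map preserves the volume density at each interior point. This replaces the almost isometry estimates, the quasi-geodesics and the almost everywhere differentiation of earlier proofs.
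\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Suppose that a map between length spaces increases no distance and loses no volume. \emph{Lipschitz-Volume rigidity} is the assertion that it shortens no path either. This is classical for closed Riemannian manifolds. It fails among singular spaces, since the metric of a manifold can be shrunk along one segment without changing any volume \cite[Example 1.5]{Li15}.

A lower curvature bound restores the rigidity. For Alexandrov spaces this was conjectured by Li and Rong \cite{LR12} and proved by N.~Li \cite{Li15}. Analogous results are due to Li and Wang \cite{LW14} for non-collapsed Ricci limits, to Connell et al.\ \cite{CDNPSW} for non-collapsed RCD spaces without boundary, and to Z.~Li, Pasqualetto and Qian \cite{LPQ26} for non-collapsed RCD spaces with boundary. See \cite{Li19} for a survey.

Our purpose is to give a simpler proof of the theorem of \cite{Li15}, which reads as follows. Here $\vol$ is the $n$-dimensional Hausdorff measure, and a \emph{path isometry} is a map under which every path, rectifiable or not, keeps its length.

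\begin{thmA}[N.~Li]
Let $X=\amalg_{\ell=1}^N X_\ell$ be a disjoint union of compact $n$-dimensional Alexandrov spaces, and let $Y$ be an $n$-dimensional Alexandrov space. Suppose that $f\colon X\to Y$ is 1-Lipschitz and $\vol f(X)=\vol X$. Then $f$ is a path isometry, and it maps $\inte X$ isometrically onto $f(\inte X)$ for the intrinsic metrics. If in addition $f$ is onto, then $Y$ is the space glued from $X$ along the fibers of $f$, and
\begin{enumerate}
\renewcommand{\labelenumi}{(A.\arabic{enumi})}
\item every fiber is finite;
\item every fiber with at least two points lies in $\partial X$;
\item if $|f^{-1}(p)|\ge2$ and $r>0$, then $\dim_H\{y\in B_r(p):|f^{-1}(y)|=2\}=n-1$;
\item $\dim_H\{x\in X:|f^{-1}(f(x))|\ge3\}\le n-2$.
\end{enumerate}
\end{thmA}

Compactness is assumed in \cite[\S1]{Li15} as well. We do not need it for the path isometry or the interior isometry, while the gluing statement is false without it (Example \ref{eg.compact}).

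The proof compares the volume density $\theta(a)$ at a point $a\in X$ with the density at its image. One always has $\theta(a)\le\theta(f(a))$, and the main task is to prove equality at interior points. There are three steps.
\begin{enumerate}
\item If equality holds throughout an open set, then $f$ is a local isometry there. This follows from minimizing one function.
\item A blow-up of $f$ which is a local isometry along a dense set of rays preserves the distance to the vertex.
\item Let $a$ be an interior point, with tangent cone $\R^k\times C$ and $k<n$ maximal. Points of this cone off the axis $\R^k$ have a larger Euclidean factor. By induction, (1) and (2) apply to a blow-up of $f$ at $a$. The image of the axis is too small to separate the target cone, so the blow-up is onto and the two densities agree.
\end{enumerate}
The rest of Theorem A follows quickly from these steps.

Let us compare this with the two earlier proofs that allow a boundary. In \cite{Li15}, the volume of a union of two balls is used to show that $f$ is almost isometric on the strained points. Paths are then perturbed into this set inside convex neighborhoods, and paths in the boundary are treated by a further construction with quasi-geodesics. The proof in \cite{LPQ26}, which works under a weaker curvature assumption, is the closest to ours. It obtains local isometry near regular points from a rigidity theorem for rectifiable spaces, which rests on metric differentiation, the area formula, the negligibility of porous sets and the lip-to-Lip property. It then passes to tangent cones to handle all other points. The gluing statements are not among its main results. In our proof, step (1) and the induction (3) take the place of the whole analysis near regular points. The induction starts from the inequality $\theta\le1$, and no error term has to be tracked. Apart from triangle comparison, we quote only the four structure theorems stated in Section \ref{sec.prelim}.

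Several ingredients are borrowed. That blow-ups preserve the distance to the vertex was shown in \cite[\S4]{Li15}. Step (2), and the passage from it to the lengths of all paths, correspond to the tangent cone step of \cite{LPQ26}, and we claim no novelty for them. The inequality between densities is in \cite{Li15}, and so are the counting of preimages by density and the dimension comparison behind Lemma \ref{separate}. The minimization in step (1) is a standard device for proving openness, in the manner of Ekeland \cite{Ek74} and Lytchak \cite{Ly06}. The scheme of step (3) is Federer's dimension reduction \cite{Fe70}.

Section \ref{sec.statement} contains a more precise form of Theorem A and some examples, and Section \ref{sec.prelim} collects the background. We carry out the three steps in Section \ref{sec.interior} and finish the proof in Section \ref{sec.boundary}. Two known consequences, among them the converse of Petrunin's gluing theorem, are derived in Section \ref{sec.app}.

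\medskip

{\bf Conventions and Notations}
\begin{itemize}
\item An Alexandrov space is a complete length space of finite dimension $n\ge1$ with curvature bounded below. It is proper and geodesic.
\item $|xy|$ is the distance, taken to be $\infty$ between different components of a disjoint union. The open and closed balls are $B_r(x)$ and $\bar B_r(x)$, and $\len(\gamma)$ is the length of a path.
\item $\partial X$ is the Alexandrov boundary and $\inte X=X\setminus\partial X$. The topological frontier of a subset $A$ is written $\Fr A$.
\item $\dim_H$ is the Hausdorff dimension, with $\dim_H\varnothing=-1$.
\item $V_\kappa(r)$ is the volume of an $r$-ball in the simply connected $n$-dimensional space form of curvature $\kappa$, and $\omega_n=V_0(1)$.
\item In a Euclidean cone, $o$ is the vertex, $|v|=|ov|$, and $v\mapsto tv$, $t>0$, are the dilations.
\item A map $f$ is a \emph{local isometry at $x$} if it maps some ball $B_r(x)$ isometrically \emph{onto} $B_r(f(x))$.
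\end{itemize}

\section{Volume preserving maps and examples}\label{sec.statement}

From now on, $X=\amalg_{\ell=1}^NX_\ell$, and $X_\ell$ and $Y$ are $n$-dimensional Alexandrov spaces. They need not be compact, because we shall apply our results to tangent cones. We call $f\colon X\to Y$ \emph{volume preserving} if it is 1-Lipschitz and $\vol f(K)=\vol K$ for every compact $K\subseteq X$. The map in Theorem A has this property. Indeed, a 1-Lipschitz map does not increase volume, and
\[
\vol X=\vol f(X)\le\vol f(K)+\vol(X\setminus K)
\]
gives $\vol K\le\vol f(K)$ as soon as $\vol X<\infty$.

The gluing along the fibers of $f$ is defined by the pseudometric
\[
d_f(x,x')=\inf\Big\{\sum_{i=1}^m|p_iq_i| : p_1=x,\ q_m=x',\ f(q_i)=f(p_{i+1})\text{ for }i<m\Big\};
\]
the glued space is obtained by identifying points at $d_f$-distance zero. Let $G_Y$, $G_Y^2$ and $G_Y^{\ge3}$ be the sets of points of $Y$ with at least two, exactly two, and at least three preimages. Denote their preimages by $G_X$, $G_X^2$ and $G_X^{\ge3}$.

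\begin{theorem}\label{main}
Let $f\colon X\to Y$ be volume preserving.
\begin{enumerate}
\item $G_X\subseteq\partial X$.
\item $f$ is a path isometry, and $f\colon\inte X\to f(\inte X)$ is an isometry for the intrinsic metrics.
\item $\dim_HG_X^{\ge3}=\dim_HG_Y^{\ge3}\le n-2$.
\item If every $X_\ell$ has curvature $\ge\kappa$, diameter $\le d_0$ and volume $\ge v_0>0$, then every fiber has at most $V_\kappa(d_0)/v_0$ points.
\end{enumerate}
Suppose in addition that $X$ is compact and $f$ is onto.
\begin{enumerate}
\setcounter{enumi}{4}
\item $d_f(x,x')=|f(x)f(x')|$ for all $x,x'\in X$.
\item For all $a\in G_X$ and $r>0$,
\[
\dim_H\big(B_r(a)\cap G_X^2\big)=\dim_H\big(B_r(f(a))\cap G_Y^2\big)=n-1.
\]
\end{enumerate}
\end{theorem}

This contains Theorem A, and also its refinement \cite[Theorem 1.1]{Li15}. We shall deduce it from the next two lemmas, which are proved in Sections \ref{sec.interior} and \ref{sec.boundary}. In both, $f$ is volume preserving.

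\begin{lem}[Interior points]\label{interior}
If $a\in\inte X$, then $f^{-1}(f(a))=\{a\}$ and $f$ is a local isometry at $a$.
\end{lem}

\begin{lem}[Arbitrary points]\label{pointwise}
For every $a\in X$, $\displaystyle\lim_{x\to a}\frac{|f(a)f(x)|}{|ax|}=1$.
\end{lem}

The following examples show the role of the hypotheses.

\begin{example}\label{eg.fold}
Identify the boundary points $(t,0)$ and $(-t,0)$ of a closed half-plane, for all $t$. The result is a cone of angle $\pi$, and the projection is volume preserving. It is not injective in any neighborhood of the origin. So one of the two points in Lemma \ref{pointwise} has to stay fixed.
\end{example}

\begin{example}
Two squares can be placed in the plane so that they meet only at a corner. Then $G_Y$ is a single point. So (6) needs surjectivity.
\end{example}

\begin{example}\label{eg.compact}
Let $Y$ be the double of a hyperbolic pair of pants $X_1$ with geodesic boundary. The open set $Y\setminus X_1$ is the union of two ideal triangles whose spikes spiral towards $\partial X_1$. Let $X_2$ and $X_3$ be closed ideal triangles in the hyperbolic plane. The natural map $X_1\amalg X_2\amalg X_3\to Y$ is 1-Lipschitz and onto, and both sides have area $4\pi$. No point of $X_1$ is glued to another point, so $d_f=\infty$ between $X_1$ and $X_2$. Thus finite volume cannot replace compactness in (5).
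\end{example}

\section{Preliminaries}\label{sec.prelim}

We state the four results that we quote, for an $n$-dimensional Alexandrov space $X$ of curvature $\ge\kappa$. General references are \cite{BGP} and \cite[Chapter 10]{BBI}.

\begin{theorem}[{\cite[\S7]{BGP}}]\label{tangent}
As $t\to0$, the rescaled spaces $(t^{-1}X,x)$ converge in the pointed Gromov-Hausdorff sense to $(T_x,o)$. The tangent cone $T_x$ is a Euclidean cone and an $n$-dimensional Alexandrov space of curvature $\ge0$.
\end{theorem}

We always realize such a convergence inside one proper metric space, as Hausdorff convergence on bounded sets.

\begin{theorem}[{\cite[10.2, 10.8]{BGP}, \cite[\S\S10.6, 10.10]{BBI}}]\label{volume}
The ratio $\vol\bar B_r(x)/V_\kappa(r)$ is positive, at most $1$, and non-increasing in $r$. Under the convergence in Theorem \ref{tangent}, the volume measures of $t^{-1}X$ converge weakly to that of $T_x$.
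\end{theorem}

In particular, the \emph{density}
\begin{equation}\label{density}
\theta(x)=\lim_{r\to0}\frac{\vol\bar B_r(x)}{\omega_nr^n}=\frac{\vol\{v\in T_x:|v|\le1\}}{\omega_n}
\end{equation}
exists and lies in $(0,1]$.

\begin{theorem}[{\cite[7.19, 13.3]{BGP}, \cite{Pe94}}]\label{boundary}
The set $\partial X$ is closed. A point $x$ lies in $\partial X$ if and only if $\partial T_x\ne\varnothing$.
\end{theorem}

The \emph{rank} $\rk x$ is the largest $k$ such that $T_x=\R^k\times C$ for a Euclidean cone $C$, possibly a point. We call $\R^k\times\{o\}$ the \emph{axis} of $T_x$. Two remarks will be used.
\begin{itemize}
\item[(R1)] If $\rk x=n$, then $T_x=\R^n$, so $\theta(x)=1$ and $x\in\inte X$. If $\rk x=n-1$, then $C$ is a half-line and $T_x$ is a half-space, so $\theta(x)=\frac12$ and $x\in\partial X$.
\item[(R2)] As a point of the Alexandrov space $T_x$, every $(u,w)\in\R^k\times C$ off the axis has rank $>k$. Indeed, its tangent cone is $\R^k\times T_w(C)$, and $T_w(C)$ splits off the radial line.
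\end{itemize}

\begin{theorem}[{\cite[10.6]{BGP}}]\label{strata}
For every $k\ge0$, $\dim_H\{x:\rk x\le k\}\le k$.
\end{theorem}

In \cite{BGP} this is phrased with strainers; a point which is $(k+1,\delta)$-strained for every $\delta>0$ has rank $>k$. By (R1), it follows that $\dim_H\partial X\le n-1$. Hence $\inte X$ is dense.

We add two elementary lemmas. The first is a form of the dimension comparison in \cite[Lemma 3.5]{Li15}.

\begin{lem}[Separation]\label{separate}
Let $A$ be a closed subset of an $n$-dimensional Alexandrov space $Y$. Suppose that $B_\rho(p)$ contains both a ball lying in $A$ and a point outside $A$. Then $Z=B_{2\rho}(p)\cap\Fr A$ satisfies $\dim_HZ\ge n-1$.
\end{lem}

\begin{proof}
After rescaling, $Y$ has curvature $\ge-1$. Let $B_\epsilon(q)\subseteq A\cap B_\rho(p)$. The set $W=B_\rho(p)\setminus A$ is open and non-empty, so $\dim_HW=n$. For each $y\in W$ choose a geodesic from $q$ to $y$. It stays in $B_{2\rho}(p)$, so it contains a point $z=z(y)\in Z$, and $|qz|\ge\epsilon$.

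For two points $y,y'\in W$, the comparison angles at $q$ satisfy $\tilde\measuredangle yqy'\le\tilde\measuredangle zqz'$. Apply to both comparison triangles the hyperbolic law of cosines, in the form
\[
\sinh^2\tfrac c2=\sinh^2\tfrac{a-b}2+\sinh a\,\sinh b\,\sin^2\tfrac\gamma2 .
\]
This gives
\[
\sinh^2\frac{|yy'|}2\le\sinh^2\frac{|qy|-|qy'|}2+\frac{\sinh^22\rho}{\sinh^2\epsilon}\,\sinh^2\frac{|zz'|}2 .
\]
So $y\mapsto(z(y),|qy|)$ is injective and has a Lipschitz inverse. Therefore $n\le\dim_H(Z\times[0,2\rho])\le\dim_HZ+1$.
\end{proof}

\begin{lem}[Cousin]\label{cousin}
Suppose that a symmetric relation on $[0,1]$ relates each $t$ to all points of some neighborhood of $t$. Then there is a partition $0=t_0<\dots<t_m=1$ whose consecutive points are related.
\end{lem}

\begin{proof}
Let $T$ be the supremum of all $t$ such that $[0,t]$ has such a partition. Using the neighborhood of $T$, we see that $[0,T]$ has one too, and that it could be prolonged if $T<1$.
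\end{proof}

\section{Densities and interior points}\label{sec.interior}

In this section and the next, $f\colon X\to Y$ is volume preserving. Let $a\in X$ and $t_i\to0$. View $f$ as a map $f_i\colon t_i^{-1}X\to t_i^{-1}Y$. By the Arzel\`a-Ascoli theorem, a subsequence converges to a 1-Lipschitz map
\[
F\colon T_a\to T_{f(a)},\qquad F(o)=o,
\]
in the sense that $x_i\to v$ implies $f_i(x_i)\to F(v)$. We call $F$ a \emph{blow-up} of $f$ at $a$ at the scales $t_i$.

\begin{lem}\label{blowup}
Every blow-up $F$ is volume preserving.
\end{lem}

\begin{proof}
Let $K\subseteq T_a$ be compact and $\epsilon>0$. Let $K_i$ be the compact set of points of $t_i^{-1}X$ at distance $\le\epsilon$ from $K$. For large $i$, the set $f_i(K_i)$ lies in the closed $2\epsilon$-neighborhood of $F(K)$. By weak convergence of the volume measures,
\[
\vol K\le\liminf_{i\to\infty}\vol K_i=\liminf_{i\to\infty}\vol f_i(K_i)\le\vol\{w\in T_{f(a)}:d(w,F(K))\le2\epsilon\}.
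\]
Letting $\epsilon\to0$, we get $\vol K\le\vol F(K)$. The reverse inequality holds because $F$ is 1-Lipschitz.
\end{proof}

For small $r$, the closed $r$-balls around finitely many distinct preimages of a point $y$ are disjoint, and their union is mapped into $\bar B_r(y)$. Hence
\begin{equation}\label{fiber}
\sum_{x\in f^{-1}(y)}\theta(x)\le\theta(y)\le1 .
\end{equation}
We call $x$ \emph{full} for $f$ if $\theta(x)=\theta(f(x))$. By \eqref{fiber}, a full point is the only point of its fiber.

\begin{lem}\label{open}
If all points of an open set $U\subseteq X$ are full, then $f$ is a local isometry at each of them.
\end{lem}

\begin{proof}
Let $B_{5r}(a)\subseteq U$. Fix $x\in B_r(a)$, $q\in B_r(f(a))$ and $\lambda\in(\frac12,1)$. Since the component of $x$ is proper, the function
\[
h(z)=|f(z)q|+\lambda|xz|
\]
has a minimum point $z$ on it. Comparing with $h(x)$, we find
\begin{equation}\label{min}
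\lambda|xz|\le|f(x)q|<2r .
\end{equation}
Thus $z\in B_{5r}(a)$, and $z$ is full.

We claim that $f(z)=q$. If not, take points $y_i$ on a geodesic from $f(z)$ to $q$, at distances $t_i\to0$ from $f(z)$. After passing to a subsequence, we have a blow-up $F$ at $z$ at the scales $t_i$, and the $y_i$ converge to some $w\in T_{f(z)}$ with $|w|=1$. The map $F$ sends the closed unit ball of $T_z$ to a compact subset of the closed unit ball of $T_{f(z)}$. By Lemma \ref{blowup}, \eqref{density} and the fullness of $z$, this subset has the volume of the whole ball, so it is the whole ball. Hence $w=F(v)$ for some $v$ with $|v|\le1$. Choose $z_i\in t_i^{-1}X$ converging to $v$. In the original metrics, $|zz_i|\le t_i+o(t_i)$ and $|f(z_i)y_i|=o(t_i)$. Therefore
\[
h(z_i)\le h(z)-t_i+\lambda t_i+o(t_i)<h(z)
\]
for large $i$. This contradiction proves the claim.

Being full, $z$ is the only preimage of $q$, so it does not depend on $x$ or $\lambda$. Letting $\lambda\to1$ in \eqref{min}, we obtain
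\[
|xf^{-1}(q)|\le|f(x)q|\qquad\text{for all }x\in B_r(a),\ q\in B_r(f(a)).
\]
The case $x=a$ shows that $f$ maps $B_r(a)$ onto $B_r(f(a))$. The case $q=f(x')$, $x'\in B_r(a)$, shows that it preserves distances there.
\end{proof}

\begin{lem}\label{cone}
Let $F\colon T_a\to T_{f(a)}$ be a blow-up. If $F$ is a local isometry at each point of a dense, dilation invariant set $\Omega\subseteq T_a$, then $|F(v)|=|v|$ for all $v\in T_a$.
\end{lem}

\begin{proof}
By continuity we may assume $v\in\Omega\setminus\{o\}$. Then $t\mapsto F(tv)$, $t>0$, is locally a geodesic of speed $|v|$. A geodesic in a Euclidean cone either consists of radial segments or lies in a flat sector with vertex $o$ \cite[\S3.6]{BBI}. In both cases the squared distance to $o$ along it is the same as for a straight line in the plane. So $\varphi(t)=|F(tv)|^2$ satisfies $\varphi''=2|v|^2$ on $(0,\infty)$, that is,
\[
\varphi(t)=|v|^2t^2+bt+c .
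\]
Since $F$ is 1-Lipschitz and $F(o)=o$, we have $0\le\varphi(t)\le|v|^2t^2$. Letting $t\to0$ gives $b=c=0$. Now put $t=1$.
\end{proof}

We come to the main step.

\begin{prop}[Dimension reduction]\label{reduction}
Every point $a\in\inte X$ is full.
\end{prop}

\begin{proof}
We use downward induction on $k=\rk a$, for all volume preserving maps in dimension $n$ at once. If $k=n$, then $\theta(a)=1$, and $a$ is full by \eqref{fiber}.

Let $k<n$. Then $k\le n-2$ by (R1). Take a blow-up $F\colon T_a\to T_{f(a)}$, which is volume preserving by Lemma \ref{blowup}. Let $E\cong\R^k$ be the axis of $T_a$. The set $\Omega=T_a\setminus E$ is open, dense and dilation invariant. Its points are interior points of $T_a$ by Theorem \ref{boundary}, and they have rank $>k$ by (R2). By induction they are full for $F$. So $F$ is a local isometry at each of them by Lemma \ref{open}, and Lemma \ref{cone} gives
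\[
|F(v)|=|v|\qquad\text{for all }v\in T_a .
\]
In particular $F$ is proper, and $A=F(T_a)$ is closed. The set $F(\Omega)\subseteq A$ is open and non-empty. Hence $\Fr A\subseteq F(E)$, and $\dim_H\Fr A\le k\le n-2$. By Lemma \ref{separate}, applied to a large ball, there is no point outside $A$.

Thus $F$ is onto and preserves the distance to the vertex. It therefore maps the closed unit ball onto the closed unit ball. The two balls have the same volume, which means that $\theta(a)=\theta(f(a))$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{interior}}]
The set $\inte X$ is open, and its points are full by Proposition \ref{reduction}. Apply \eqref{fiber} and Lemma \ref{open}.
\end{proof}

\section{Lengths of paths and the gluing}\label{sec.boundary}

\begin{proof}[{\bf Proof of Lemma \ref{pointwise}}]
Let $x_i\to a$, $x_i\ne a$. After passing to a subsequence, we have a blow-up $F$ at $a$ at the scales $|ax_i|$, and the $x_i$ converge to some $v\in T_a$ with $|v|=1$. Then
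\[
|f(a)f(x_i)|/|ax_i|\to|F(v)| .
\]
Since $F$ is volume preserving, Lemma \ref{interior} shows that it is a local isometry at each point of $\inte T_a$. This set is dense and dilation invariant, so $|F(v)|=1$ by Lemma \ref{cone}. Thus every sequence $x_i\to a$ has a subsequence along which the ratio tends to $1$.
\end{proof}

\begin{cor}\label{dim}
$\dim_Hf(E)=\dim_HE$ for every $E\subseteq X$.
\end{cor}

\begin{proof}
By Lemma \ref{pointwise}, $X$ is the union of the sets
\[
P_j=\{a:|ax|\le2|f(a)f(x)|\text{ for all }x\in B_{1/j}(a)\},\qquad j=1,2,\dots.
\]
Cut each $P_j$ into countably many pieces of diameter $<1/j$. On every piece $f$ is bi-Lipschitz.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main} (1) and (2)}]
Part (1) is contained in Lemma \ref{interior}. Let $\gamma\colon[0,1]\to X$ be a path and $\epsilon>0$. Relate $s$ and $t$ if
\[
|\gamma(s)\gamma(t)|\le(1+\epsilon)\,|f(\gamma(s))f(\gamma(t))| .
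\]
By Lemma \ref{pointwise}, each $t$ is related to all nearby $s$. Summing over the partition given by Lemma \ref{cousin}, and letting $\epsilon\to0$, we get $|\gamma(0)\gamma(1)|\le\len(f\circ\gamma)$. The same holds for every subarc. Summing over the arcs of an arbitrary partition gives $\len(\gamma)\le\len(f\circ\gamma)$. The reverse inequality holds because $f$ is 1-Lipschitz.

By Lemma \ref{interior}, $f|_{\inte X}$ is injective and open, hence a homeomorphism onto its image. It puts the paths in $\inte X$ in a length preserving bijection with the paths in $f(\inte X)$. So it preserves the intrinsic distance.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main} (3) and (4)}]
By \eqref{fiber}, every $y\in G_Y^{\ge3}$ has a preimage of density at most $\frac13$. That preimage has rank $\le n-2$ by (R1). So $\dim_HG_Y^{\ge3}\le n-2$ by Theorem \ref{strata}, and Corollary \ref{dim} completes the proof of (3).

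Under the assumptions of (4), Theorem \ref{volume} gives
\[
\theta(x)\ge\vol\bar B_{d_0}(x)/V_\kappa(d_0)\ge v_0/V_\kappa(d_0)
\]
for every $x\in X$. Now (4) follows from \eqref{fiber}.
\end{proof}

For the rest of this section $X$ is compact and $f$ is onto. All fibers are finite by (4).

\begin{proof}[{\bf Proof of Theorem \ref{main} (5)}]
The triangle inequality gives $d_f(x,x')\ge|f(x)f(x')|$. For the converse, fix $\epsilon>0$. Relate two points $y,y'\in Y$ if they have preimages at distance $\le(1+\epsilon)|yy'|$ from each other.

Each $y$ is related to all nearby points. Indeed, let $f^{-1}(y)=\{a_1,\dots,a_m\}$. By Lemma \ref{pointwise}, there are open balls $U_j$ around $a_j$ such that $|a_jz|\le(1+\epsilon)|yf(z)|$ for $z\in U_j$. The compact set $f(X\setminus\bigcup U_j)$ misses $y$, so every $y'$ near $y$ has a preimage in some $U_j$.

Now apply Lemma \ref{cousin} along a geodesic from $f(x)$ to $f(x')$. It yields pairs of points of $X$ which, together with the trivial pairs $(x,x)$ and $(x',x')$, form a chain as in the definition of $d_f$. The distances add up to at most $(1+\epsilon)|f(x)f(x')|$. Let $\epsilon\to0$.
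\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main} (6)}]
Let $p=f(a)$, and let $b\ne a$ be another preimage of $p$. Choose $s<r$ so that $a$ is the only preimage of $p$ in $\bar B_s(a)$. Choose $\rho>0$ so that $B_{2\rho}(p)$ misses the compact set $f(\bar B_s(a)\setminus B_s(a))$. The compact sets
\[
A=f(\bar B_s(a)),\qquad A'=f(X\setminus B_s(a))
\]
cover $Y$, so $\Fr A\subseteq A\cap A'$. Hence every point of $Z=B_{2\rho}(p)\cap\Fr A$ has one preimage in $B_s(a)$ and another outside it. That is, $Z\subseteq f(B_r(a)\cap G_X)$.

Recall that $\inte X$ is dense. By Lemma \ref{interior}, a point of $\inte X$ near $a$ is mapped to the center of a ball lying in $A$, while a point of $\inte X$ near $b$ is mapped outside $A$. So Lemma \ref{separate} applies, and
\[
\dim_H(B_r(a)\cap G_X)\ge\dim_HZ\ge n-1 .
\]
By (3), this bound survives the removal of $G_X^{\ge3}$. By (1), we have $f(B_r(a)\cap G_X^2)\subseteq B_r(p)\cap G_Y^2\subseteq f(\partial X)$. Corollary \ref{dim} now gives
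\[
n-1\le\dim_H(B_r(a)\cap G_X^2)\le\dim_H(B_r(p)\cap G_Y^2)\le\dim_H\partial X\le n-1 .\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}, and with it that of Theorem A.

\section{Applications}\label{sec.app}

We recover two consequences drawn in \cite{Li15}.

\begin{cor}
Let $f$ be as in Theorem A and onto. Suppose that $f$ is injective, or that $\partial X_\ell=\varnothing$ for some $\ell$, or that $f(\partial X)\subseteq\partial Y$. Then $N=1$ and $f$ is an isometry.
\end{cor}

\begin{proof}
If $f$ is injective, then $d_f$ is the metric of $X$, and Theorem \ref{main} (5) applies. We reduce the other two cases to this one.

If $\partial X_\ell=\varnothing$, then $f(X_\ell)$ is compact, and it is open by Lemma \ref{interior}. So it is all of $Y$, and the same lemma shows that $f$ is injective.

Finally, suppose that $f(\partial X)\subseteq\partial Y$ and $G_Y\ne\varnothing$. By Theorem \ref{main} (6) and Theorem \ref{strata}, there is $y\in G_Y^2$ such that $y$ and both its preimages have rank $\ge n-1$. Then (R1) and \eqref{fiber} give $\theta(y)=1$, so $\rk y=n$ and $y\in\inte Y$. This contradicts $G_Y\subseteq f(\partial X)$.
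\end{proof}

Petrunin \cite{Pe97} proved that gluing two Alexandrov spaces by an intrinsic isometry of their boundaries gives an Alexandrov space. Here is the converse.

\begin{cor}\label{converse}
Let $X_1$ and $X_2$ be compact $n$-dimensional Alexandrov spaces, and let $\phi\colon\partial X_1\to\partial X_2$ be a homeomorphism. If the space $Y$ glued by $x\sim\phi(x)$ is an Alexandrov space, then $\phi$ is an isometry for the intrinsic metrics of the boundaries.
\end{cor}

\begin{proof}
The projection $f\colon X=X_1\amalg X_2\to Y$ is 1-Lipschitz and onto. On $\inte X$ it is injective and locally distance preserving, and $\vol\partial X=0$. So $\vol Y=\vol X$, the space $Y$ has dimension $n$, and Theorem A applies. For every path $\gamma$ in $\partial X_1$,
\[
\len(\gamma)=\len(f\circ\gamma)=\len(f\circ\phi\circ\gamma)=\len(\phi\circ\gamma).\qedhere
\]
\end{proof}

\begin{remark}
In \cite{Li15} this is stated for a bijection $\phi$. If distinct equivalence classes remain at positive distance in the gluing, then $f$ embeds $X_1$ and $X_2$. In that case $\phi$ is automatically a homeomorphism and Corollary \ref{converse} applies. Some such condition is needed: the flat torus is glued from two triangles by a discontinuous bijection of their boundaries.
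\end{remark}

\begin{thebibliography}{99}

\bibitem{BBI} D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics 33, Amer. Math. Soc., 2001.

\bibitem{BGP} Yu.~Burago, M.~Gromov and G.~Perel'man, \emph{A.~D.~Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992), no.~2, 1--58.

\bibitem{CDNPSW} C.~Connell, X.~Dai, J.~N\'u\~nez-Zimbr\'on, R.~Perales, P.~Su\'arez-Serrato and G.~Wei, \emph{Volume entropy and rigidity for RCD-spaces}, arXiv:2411.04327.

\bibitem{Ek74} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem{Fe70} H.~Federer, \emph{The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. 76 (1970), 767--771.

\bibitem{Li15} N.~Li, \emph{Lipschitz-Volume rigidity in Alexandrov geometry}, Adv. Math. 275 (2015), 114--146; arXiv:1110.5498.

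\bibitem{Li19} N.~Li, \emph{Lipschitz-Volume rigidity and globalization}, arXiv:1911.00120.

\bibitem{LR12} N.~Li and X.~Rong, \emph{Relatively maximum volume rigidity in Alexandrov geometry}, Pacific J. Math. 259 (2012), 387--420.

\bibitem{LW14} N.~Li and F.~Wang, \emph{Lipschitz-Volume rigidity on limit spaces with Ricci curvature bounded from below}, Differential Geom. Appl. 35 (2014), 50--55.

\bibitem{LPQ26} Z.~Li, E.~Pasqualetto and X.~Qian, \emph{Lipschitz volume rigidity for non-collapsed RCD spaces with boundary}, arXiv:2610.39493.

\bibitem{Ly06} A.~Lytchak, \emph{Open map theorem for metric spaces}, St. Petersburg Math. J. 17 (2006), 477--491.

\bibitem{Pe94} G.~Perel'man, \emph{Elements of Morse theory on Aleksandrov spaces}, St. Petersburg Math. J. 5 (1994), 205--213.

\bibitem{Pe97} A.~Petrunin, \emph{Applications of quasigeodesics and gradient curves}, in: Comparison geometry, MSRI Publ. 30, Cambridge Univ. Press, 1997, 203--219.

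\end{thebibliography}

\end{document}
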